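\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fbar}{{\overline{\F}}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Solving $x^2 + y^3 = z^{10}$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a computer-free proof of the theorem of Brown and Siksek listing the primitive integer solutions to $x^2+y^3=z^{10}$. The ingredients are quadratic reciprocity in $\Q(\sqrt[3]{2})$, descent in two small cyclotomic fields, and a Chabauty argument at the bad prime $5$ which needs neither ranks nor generators of Mordell--Weil groups.
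\end{abstract}

\maketitle

%****************************************************************************
\section{Introduction}
%****************************************************************************

An integer solution to $x^2+y^3=z^n$ is \emph{primitive} if no prime divides all of $x$, $y$ and $z$. Catalan's identity $3^2-2^3=1$ gives one for every $n$, and this is a main source of difficulty for these equations; see \cite{pss} for their history. For $n=10$, Brown \cite{Brown} and Siksek \cite{Siksek} independently proved the following.

\begin{theorem}\label{T:main}
The equation $x^2+y^3=z^{10}$ has exactly $12$ primitive integer solutions, namely
\[
(\pm1,-1,0),\quad (\pm1,0,\pm1),\quad (0,1,\pm1),\quad (\pm3,-2,\pm1).
\]
\end{theorem}

Brown's proof attaches an elliptic curve to a solution. It uses modularity and level lowering at $5$, an enumeration of number fields, elliptic Chabauty over fields of degree up to $6$, and $p$-adic tests on twists of $X(5)$.

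Siksek's proof factors $z^{10}-x^2$ and arrives at several genus $2$ curves over $\Q$ and $K=\Q(\sqrt[3]{2})$, whose Jacobians have ranks as large as $3$. Their points are found by Chabauty's method over number fields and the Mordell--Weil sieve, starting from explicit subgroups of finite index in the Mordell--Weil groups. These are the only two proofs we know of, and the decisive steps in both are machine computations.

We start from Siksek's reduction and replace everything after it by arguments that can be checked on paper. The main case is $u^3+2v^3=z^5$, which splits into five unit classes. Quadratic reciprocity rules out two of them (Section \ref{S:reciprocity}). In the other three, a factorization in a cyclotomic field shows that $(u:v)$ is congruent modulo $5$ to a known point (Section \ref{S:cyclotomic}). A $5$-adic argument turns this congruence into an equality (Section \ref{S:chabauty}). Bad reduction at $5$ is what makes the last step easy: the special fiber is a rational curve, and the abelian logarithm modulo $5$ is a pair of binomials in its parameter.

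The proof uses no modular forms, no sieve, and no rank computation over $K$. Besides standard algebraic number theory and standard facts about Jacobians, it uses the class numbers and units of a few small fields and one case of the Odlyzko--Poitou discriminant bound.

The methods have precedents. Chabauty's method without generators goes back to McCallum's work on Fermat curves at regular primes \cite{McCallum}, which builds on Faddeev's $(1-\zeta)$-descent \cite{Faddeev}. We follow the strategy as developed by Poonen and Stoll \cite{PoonenStoll, Stoll:selmer}. Chen and Siksek \cite{ChenSiksek} applied quadratic reciprocity over number fields to $u^3+v^3=z^n$. The product $\Phi$ of Section \ref{S:cyclotomic} is the cyclic quantum dilogarithm, and our use of it was suggested by its five term relation (see \cite{CGZ}) and by Kummer's logarithmic derivatives.

%****************************************************************************
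\section{A Family of Genus 2 Curves}
\label{S:curves}
%****************************************************************************

Here we attach to a primitive solution a point on a curve of genus $2$. Throughout, $\omega$ and $\zeta$ are primitive third and fifth roots of unity, $\chi$ is the quadratic character of $\Q(\sqrt{-3})$, and $\nu$ is the mod $5$ cyclotomic character. We view both characters as taking values in $\F_5^*$.

\begin{definition}
For $c\neq0$ in a field of characteristic $0$, let $C_c$ be the smooth projective curve
\[
cX^5=1+3Y^2,
\]
let $\infty$ be its point at infinity, and let $J_c$ be its Jacobian. Put $S=\sqrt{-3}\,Y$ and $R=1+3Y^2=1-S^2$. Let $P_0$ be the point with $X=0$ and $S=-1$.
\end{definition}

The automorphism $X\mapsto\zeta X$ makes $\Z[\zeta]$ act on $J_c$. Put $\lambda=1-\zeta$, so that $J_c[\lambda^4]=J_c[5]$.

\begin{lemma}\label{L:filtration}
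The subgroups $J_c[\lambda^j]$ are Galois stable. For $0\le j\le3$ the quotient $J_c[\lambda^{j+1}]/J_c[\lambda^j]$ has order $5$, and Galois acts on it by $\chi\nu^{-j}$.
\end{lemma}

\begin{proof}
The group $J_c[\lambda]$ is generated by $P_0-\infty$, on which Galois acts by $\chi$. The map $\lambda^j$ identifies the quotient with $J_c[\lambda]$, and a Galois automorphism $g$ sends $\lambda^j$ to $\nu(g)^j\lambda^j$ modulo $\lambda^{j+1}$.
\end{proof}

Let $(x,y,z)$ be a primitive solution. If $z=0$, it is $(\pm1,-1,0)$. Assume from now on that $z\neq0$. We use the factorization $(z^5+x)(z^5-x)=y^3$ and the identity
\begin{equation}\label{E:identity}
1+3\Bigl(\frac{A-B}{A+B}\Bigr)^2=\frac{4(A^3+B^3)}{(A+B)^3}.
\end{equation}

\subsection{Equations for odd $y$}

\begin{lemma}\label{L:odd}
If $y$ is odd, the solution gives an affine rational point on $C_1$ or $C_{27}$. If this point has $Y=0$, then $(x,y,z)=(0,1,\pm1)$.
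\end{lemma}

\begin{proof}
The factors $z^5\pm x$ are odd and coprime, so they are cubes $u^3,v^3$, and $u^3+v^3=2z^5$. The number $u^2-uv+v^2$ is odd and not divisible by $9$. It is divisible by $3$ exactly when $u+v$ is, and shares no other prime with $u+v$. So $u+v=2w^5$ or $2\cdot3^4w^5$ with $w \in \Z$. By \eqref{E:identity}, $Y=(u-v)/(u+v)$ is the coordinate of a rational point on $C_1$ or $C_{27}$, respectively. If $Y=0$, then $u=v=\pm1$.
\end{proof}

\subsection{Equations for even $y$}\label{ss:even}
Now the integers $(z^5\pm x)/2$ are coprime, with product $2(y/2)^3$. After changing the sign of $x$ if necessary,
\begin{equation}\label{E:uv}
z^5=u^3+2v^3,\qquad x=u^3-2v^3,\qquad y=2uv,
\end{equation}
with $u$ odd and $\gcd(u,v)=1$. Reducing modulo $9$ shows that $3\nmid z$, so $z$ is prime to $6uv$.

Let $\theta=\sqrt[3]{2}$ and $K=\Q(\theta)$, and put
\[
\eps=\theta-1,\qquad \pi=1+\theta,\qquad \eta=1+\theta^2.
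\]
The ring of integers $\Z[\theta]$ is principal, and its units are the $\pm\eps^n$. The elements $\theta,\pi,\eta$ are primes of norms $2,3,5$. We have $3=\eps\pi^3$ and $\theta\equiv3\pmod\eta$.

Put $a=u+v\theta$. Since $a^2-z^5/a=3uv\theta$ is prime to $z$, the factors $a$ and $z^5/a$ are coprime. Hence
\begin{equation}\label{E:k}
a=\eps^k\alpha^5\qquad\text{with }\alpha\in\Z[\theta]\text{ and } 0\le k\le4.
\end{equation}
For $Y=(u-v\theta)/(u+v\theta)$, identity \eqref{E:identity} gives
\begin{equation}\label{E:R}
R=4(u^3+2v^3)/a^3=4\eps^{-3k}(z/\alpha^3)^5.
\end{equation}
So we obtain a point $P\in C_c(K)$ with $c=4\eps^{-3k}$. From now on $u,v,a,\alpha,k$ have these meanings.

\begin{lemma}\label{L:mod5}
If $5\nmid u$, then $k$ is given by the following table.
\[
\begin{array}{c|ccccc}
v/u \bmod 5&0&1&2&3&4\\ \hline
k&0&3&4&0&1
\end{array}
\]
\end{lemma}

\begin{proof}
Expanding gives
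\begin{equation}\label{E:eps}
\eps\equiv(2\theta^2-1)^5(1+15\theta^2)\pmod{25}.
\end{equation}
So $a\equiv\beta^5(1+15k\theta^2)\pmod{25}$ for some $\beta \in \Z[\theta]$. The fifth power map is injective on $\Z[\theta]/5$ and sends $u+2v\theta^2$ to $a$, so we may take $\beta=u+2v\theta^2$. Comparing coefficients of $\theta^2$ gives $10u^4v+320uv^4+15ku\equiv0\pmod{25}$. Thus $k\equiv v(u^3+2v^3)\pmod5$.
\end{proof}

%****************************************************************************
\section{Descent at 2}
\label{S:two}
%****************************************************************************

The curve $C_1$ is handled by a routine $2$-descent.

\begin{proposition}\label{P:C1}
The rational points of $C_1$ are $\infty$ and $(X,Y)=(1,0)$.
\end{proposition}

We recall the method from \cite{Schaefer, Stoll:descent}. Let $J$ be the Jacobian of $\mathsf y^2=f(\mathsf x)$, where $f\in\Z[\mathsf x]$ is monic and separable of degree $5$. For every field $F\supset\Q$, the function $\mathsf x-T$ embeds $J(F)/2J(F)$ in the group of square classes of $F[T]/(f(T))$ with square norm. For $F=\Q$, the elements of the image have even valuation at the primes not dividing $2\operatorname{disc}f$. The order of $J(\Q_p)/2J(\Q_p)$ is $\#J(\Q_p)[2]$ for odd $p$, and $4\,\#J(\Q_2)[2]$ for $p=2$.

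\begin{proof}[Proof of Proposition \ref{P:C1}]
With $\mathsf x=3X$ and $\mathsf y=27Y$ the curve is $\mathsf y^2=\mathsf x^5-3^5$. For $F=\Q,\Q_2,\Q_3,\Q_5$ the extension $F(\zeta)/F$ has degree $4$. So $J_1(F)[2]$ has order $2$, and $\mathsf x-3\zeta$ embeds $J_1(F)/2J_1(F)$ in $F(\zeta)^*/F(\zeta)^{*2}$. The image over $\Q$ lies in $\langle-1,\varphi,2,3,1-\zeta\rangle$, where $\varphi=(1+\sqrt5)/2$. It contains the image $\delta=3(1-\zeta)$ of the point of order $2$. Since $\delta$ has odd valuation at $3$ and at $5$, it generates the local images there.

Take an element of the global image. After multiplying by $\delta$ if necessary, it is a square at $3$. In $\F_{81}$ the elements $-1,\varphi,2$ are squares, while $1-\zeta$ has norm $-1$ and is not. So our element lies in $\langle-1,\varphi,2\rangle$. It has even valuation at $5$, so it is a square there, and hence lies in $\langle-1,2\varphi\rangle$.

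The local image at $2$ has order $8$. A unit of $\Z_2[\zeta]$ is a square times $1+2e$ for some $e \in \Z_2[\zeta]$, and $e\bmod2$ defines a homomorphism to $\F_{16}$. The local image contains the following three units.
\begin{itemize}
\item The unit $\delta\equiv(1+\zeta^3)^2+2(1+\zeta^3)\pmod 4$, with $e=\zeta^3+\zeta^4$.
\item The unit $9\zeta^2+6\zeta+4$, from conjugate points with $\mathsf x=2\omega,2\omega^2$, with $e=\zeta^4$.
\item The unit $1-12\zeta$, from a point with $\mathsf x=1/4$. It has $e=0$, and it is not a square because $\Tr_{\F_{16}/\F_2}\zeta=1$.
\end{itemize}
They are independent, so they generate the local image. This image therefore contains neither $\pm2\varphi$, which have odd valuation, nor $-1$, which has $e=1$.

So the global image is $\{1,\delta\}$, and $J_1(\Q)$ is finite. For $p=7,13$ the fifth power map permutes $\F_p$ and $\F_{p^2}$, so $\#J_1(\F_p)=p^2+1$. Thus $\#J_1(\Q)$ divides $10$, and Lemma \ref{L:filtration} excludes a point of order $5$. Hence $\#C_1(\Q)\le\#J_1(\Q)=2$.
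\end{proof}

%****************************************************************************
\section{Quadratic Reciprocity}
\label{S:reciprocity}
%****************************************************************************

We return to the situation of \S\ref{ss:even}.

\begin{proposition}\label{P:24}
The exponent $k$ is neither $2$ nor $4$.
\end{proposition}

We will construct $U,V\in K^*$ whose quadratic Hilbert symbols violate the product formula. We need the following identities, each checked by expanding:
\begin{equation}\label{E:list}
\begin{gathered}
\theta^2\eps^{-1}-1=\pi^2,\qquad \theta^2-1=\eps\pi,\qquad \theta^2\eps-1=-\eps\pi,\qquad \theta^2\eps^2-1=-\eps^2\pi^2\eta,\\
2\theta-1=\eps\pi\eta,\qquad 1+\theta\eps^2=\pi(3-2\theta).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:24}]
Suppose that $k\in\{2,4\}$, and define $\gamma$ by the table below. The last three columns are explained at the end of the proof.
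\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cc|ccc}
k&v&\gamma&1-\gamma&m_0&U_0&V_0\\ \hline
4&\text{even}&\theta^2\eps&\eps\pi&\theta^2\eps^2&\pi&\eta\\
4&\text{odd}&\theta^2\eps&\eps\pi&\theta^2\eps^{-1}&-\eps&-1\\
2&\text{odd}&\theta^2\eps^{-2}&-\pi\eta/\eps&\theta^2\eps&-\eta&-1\\
2&\text{even}&-\theta^7\eps^{-2}&\pi^2/\eps^2&\theta^4&\theta\pi(3-2\theta)&\eta
\end{array}
\]
Since $4=\theta^6$, equation \eqref{E:R} shows that $\gamma^2R=m^5$ for some $m\in K^*$. Put
\[
U=\frac{m^2-\gamma}{1-\gamma},\qquad V=3(m-1).
\]

\emph{The prime $\pi$.} Here $a$ is a unit, so $R\equiv1\pmod{\pi^3}$. Also $\gamma^3\equiv1\pmod{\pi^3}$. So $m^5\equiv\gamma^5$, and hence $m\equiv\gamma\pmod{\pi^3}$. Let $i=\ord_\pi(1-\gamma)\in\{1,2\}$. Then $U\equiv-1\pmod\pi$ and $\ord_\pi V=3+i$; in particular $UV\ne0$. Thus $(U,V)_\pi$ is $1$ in the first three rows and $-1$ in the last.

\emph{Infinite places.} At the real place $R\ge1$, so $m>0$. If $V<0$, then $\gamma^2\le m^5<m^4<1$, and so $U>0$. The symbol is therefore $1$, as it is at the complex place.

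\emph{Primes $\pp\nmid6(1-\gamma)$.} We claim that the symbol is $1$. If $\ord_\pp m<0$, then $5\ord_\pp m=2\ord_\pp Y$, so $U$ and $V$ have even valuation. If $m\equiv1$, then $U\equiv1$ is a local square. If $m^2\equiv\gamma$, then $m\not\equiv1$ and $R\equiv m$, so $V\equiv9Y^2\not\equiv0$ is a local square. In all other cases $U$ and $V$ are units.

\emph{The prime $\eta$ in the third row.} Lemma \ref{L:mod5} gives $5\mid u$, so $R\equiv4\pmod\eta$. As $\gamma\equiv1$, we get $m\equiv4$ and $V\equiv9$. The symbol is $1$.

\emph{The prime $\theta$.} The fourth power of any local unit is $1$ modulo $\theta^4=2\theta$. We have $R/4=(1-T+T^2)/(1+T)^2$ with $T=v\theta/u$. Modulo $\theta^4$ this is $1$ if $v$ is even, and $3/\pi^3=\eps$ if $v$ is odd. It follows that $m/m_0\equiv1\pmod{\theta^4}$, with $m_0$ as in the table.

In the first three rows, \eqref{E:list} now shows that modulo $4$ the pair of units $(U/\theta^2,V)$ is
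\[
(\pi,\,-3\eps^2\pi^2\eta),\qquad(-\eps,\,3\pi^2),\qquad(-1/\eta,\,-9/\pi^2),
\]
respectively. The symbol of two units depends only on their classes modulo $4$, because the square root of a unit congruent to $1$ modulo $4$ generates an unramified extension. In the last row, up to factors congruent to $1$ modulo $\theta^7$, which are squares,
\[
U=\theta^7(1+\theta\eps^2)/\pi^2\qquad\text{and}\qquad V=3(2\theta-1)=\eps^2\pi^4\eta.
\]
So in every row $(U,V)_\theta=(U_0,V_0)_\theta$.

We evaluate $(U_0,V_0)_\theta$ by the product formula. Away from $\theta$, the symbol $(U_0,V_0)$ equals $-1$ at exactly the following places: at $\pi$ in the first row; at the real place in the second and third rows; and at $\pi$ and $3-2\theta$ in the last row. (The prime $3-2\theta$ has norm $11$, and modulo it $\eta\equiv6$ is a nonsquare.) Thus $(U,V)_\theta$ is $-1$ in the first three rows and $1$ in the last.

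In every row the product of the symbols $(U,V)$ over all places is $-1$, a contradiction.
\end{proof}

%****************************************************************************
\section{Cyclotomic Methods}
\label{S:cyclotomic}
%****************************************************************************

Here we determine $(u:v)$ modulo $5$ when $k$ is $0$ or $3$.

\begin{proposition}\label{P:03}
If $k=0$, then $5\mid v$. If $k=3$, then $u\equiv v\pmod5$.
\end{proposition}

Let $E=\Q(\omega,\zeta)$ and $M=E(\theta)$. The field $E$ has class number $1$ \cite[Theorem 11.1]{Washington}. Define
\[
\Phi(A,B)=\prod_{j=1}^4(A-\zeta^jB)^j.
\]
Modulo fifth powers, exchanging $A$ and $B$ inverts $\Phi$, and replacing $\zeta$ by $\zeta^e$ raises $\Phi$ to the power $e^{-1}\bmod5$. In particular $\Phi(1,1)$ is a fifth power.

\begin{lemma}\label{L:unit}
Let $f$ be a unit of $E$ whose class modulo fifth powers transforms under $\Gal(E/\Q)$ by $\chi\nu^{-1}$. If $f$ is a fifth power modulo each prime above $2$, then $f$ is a fifth power.
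\end{lemma}

\begin{proof}
The character $\chi\nu^{-1}$ is even and nontrivial. By Dirichlet's unit theorem, its eigenspace in the units modulo fifth powers has dimension $1$. This eigenspace contains $\Phi(1,\omega)$, so it suffices to show that $\Phi(1,\omega)$ is not a fifth power modulo some prime above $2$. Write $\F_{16}=\F_2(g)$ with $g^4=g+1$, and reduce by $\zeta\mapsto g^3$, $\omega\mapsto g^5$. The elements $1-\zeta^j\omega$ reduce to $g^2,g^{12},g^3,g^8$. So $\Phi(1,\omega)$ reduces to $g^{67}$, which is not a fifth power.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:03}]
Let $(u',v')=(1,0)$ if $k=0$, and $(u',v')=(1,1)$ if $k=3$. Put $a'=u'+v'\theta$ and $\Delta=u'v-uv'$. Suppose for a contradiction that $5\nmid\Delta$.

By \eqref{E:k} we have $a/a'=n\xi^5$, where $(n,\xi)$ is $(1,\alpha)$ or $(27,\alpha/\pi^2)$. A subscript $i\in\Z/3\Z$ will denote the conjugate under $\theta\mapsto\omega^i\theta$. Then
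\begin{equation}\label{E:difference}
\xi_i^5-\xi_{i+1}^5=\frac{\Delta(\theta_i-\theta_{i+1})}{n\,a'_ia'_{i+1}},
\end{equation}
and at every prime not dividing $6$ this is $\Delta$ times a unit. We claim that
\[
f=\Phi(\xi_0,\xi_1)\,\Phi(\xi_1,\xi_2)\,\Phi(\xi_2,\xi_0)\in E^*
\]
is a fifth power. We first check that $5\mid\ord_\pp f$ for every prime $\pp$ of $M$.
\begin{itemize}
\item If $\pp\nmid6\Delta$, then each factor $\xi_i-\zeta^j\xi_{i+1}$ is a unit, by \eqref{E:difference}.
\item If $\pp\mid2$, then every $\xi_i$ is $1$ modulo $\pp$, so $f\equiv\Phi(1,1)^3$ is a unit.
\item If $\pp\mid3$, then $\Gal(M/E)$ is the wild inertia group at $\pp$. So $\xi_{i+1}/\xi_i\equiv1$, and $\ord_\pp f=30\ord_\pp\xi$.
\item If $\pp\mid\Delta$ and $\pp\nmid6$, then the $\xi_i^5$ are congruent to one another, and they are units because $\gcd(u,v)=1$. Write $\xi_i/\xi_{i+1}\equiv\zeta^{j_i}$ with $0\le j_i\le4$. By \eqref{E:difference}, $\ord_\pp f=(j_0+j_1+j_2)\ord_\pp\Delta$. The three ratios have product $1$, so $5\mid j_0+j_1+j_2$.
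\end{itemize}
As $[M:E]=3$, it follows that $f$ is a unit of $E$ times a fifth power. The automorphism of $M$ that fixes $\theta,\zeta$ and inverts $\omega$ exchanges $\xi_1$ and $\xi_2$. By the symmetries of $\Phi$, the class of $f$ therefore transforms by $\chi\nu^{-1}$. Since $f\equiv\Phi(1,1)^3$ at the primes above $2$, Lemma \ref{L:unit} proves the claim.

Now take $\pp\mid5$. The integers of $M$ modulo $\pp^4$ form the ring $\F_{25}[\varpi]/(\varpi^4)$, where we may choose $\varpi$ so that $\zeta=1+\varpi+\varpi^2/2+\varpi^3/6$. The $\xi_i$ reduce to distinct elements of $\F_{25}$, and every fifth power in this ring lies in $\F_{25}$. The sums $\sum_{j=1}^4j^e$ are $0,0,-1$ modulo $5$ for $e=2,3,4$. Taking truncated logarithms therefore gives, for distinct $A,B\in\F_{25}$,
\[
\Phi(A,B)=(A-B)^{10}\Bigl(1+\frac{AB(A+B)}{6(A-B)^3}\,\varpi^3\Bigr).
\]
So the claim implies that $\sum_i\xi_i\xi_{i+1}(\xi_i+\xi_{i+1})/(\xi_i-\xi_{i+1})^3=0$ in $\F_{25}$. Raise this to the fifth power and use \eqref{E:difference}. Since $(\theta_i-\theta_{i+1})^3$ is independent of $i$, we obtain
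\[
\sum_i a_ia_{i+1}a'_ia'_{i+1}(a_ia'_{i+1}+a_{i+1}a'_i)\equiv0\pmod5.
\]

If $k=0$, the sum is $6(u^3-v^3)$. So $u\equiv v\pmod5$, contrary to Lemma \ref{L:mod5}. If $k=3$, then $5\mid u$ by Lemma \ref{L:mod5} and our assumption on $\Delta$. The sum is then congruent to
\[
v^3\Tr_{K/\Q}\bigl(\theta^2(1-\theta+\theta^2)(2\theta^2-\theta)\bigr)=18v^3,
\]
which is prime to $5$. This is again a contradiction.
\end{proof}

%****************************************************************************
\section{Chabauty at 5}
\label{S:chabauty}
%****************************************************************************

The remaining cases are covered by the following statement.

\begin{proposition}\label{P:chabauty}\leavevmode
\begin{enumerate}
\item The only rational point of $C_{27}$ is $\infty$.
\item If $k=0$ and $5\mid v$, then $v=0$.
\item Suppose that $(k,u',v')$ is one of $(1,-1,1)$, $(1,-5,4)$, $(3,1,1)$. If $\Delta=u'v-uv'$ is divisible by $5$, then $\Delta=0$.
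\end{enumerate}
\end{proposition}

The plan is to show that a global point of the Jacobian is divisible by $5$ as often as its logarithm is. A congruence modulo $5$ satisfied by all global logarithms then also holds for their leading terms.

\subsection{Local formulas}
Let $\Omega$ be the completion of the maximal unramified extension of $\Q_5$, let $\OO$ be its ring of integers, and fix $\sqrt{-3}\in\OO$. Each $b\in\OO^*$ has the form $b_0^5(1+5b_1)$ with $b_0,b_1 \in \OO$. Setting $[b]=b_1\bmod5$ defines an isomorphism $\OO^*/\OO^{*5}\to\Fbar_5$.

Let $c=c_0^5(1+5q)\in\OO^*$ with $q\not\equiv0\pmod5$, and put $Z=c_0X$. Then $C_c$ has the equation
\[
S^2=1-(1+5q)Z^5.
\]
Let $L=(L_0,L_1)\colon J_c(\Omega)\to\Omega^2$ be the abelian logarithm given by the differentials $(1-Z)\,dZ/2S$ and $dZ/2S$. It is a homomorphism whose kernel is the torsion subgroup. On the image of an analytic map from an open disc over $\C_5$, it is computed by integrating power series term by term \cite[Section 3]{KRZB}.

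The divisor of the function $\psi=(S+1)/(S-1)$ is divisible by $5$. By Weil reciprocity, evaluating $\psi$ on divisors gives a homomorphism $\psi\colon J_c(\Omega)\to\Omega^*/\Omega^{*5}$.

\begin{lemma}\label{L:local}\leavevmode
\begin{enumerate}
\item There is a bijection $\sigma\colon C_c(\Omega)\to\OO$ with $Z=1-\sigma^{-2}$ and $\sigma^5\equiv1/S\pmod5$. For $Q\in C_c(\Omega)$, the vector $L(Q-\infty)$ is given by a pair of power series in $\sigma=\sigma(Q)$ with coefficients in $\OO$ tending to $0$. Modulo $5$ this pair is
\[
(\sigma-\sigma^5,\;2\sigma^3+3\sigma^5).
\]
\item The classes $Q-\infty$ generate $J_c(\Omega)$, and $Q-\infty\mapsto\sigma(Q)\bmod5$ extends to a homomorphism $s\colon J_c(\Omega)\to\Fbar_5$.
\item The map $\psi$ takes values in $\OO^*/\OO^{*5}$. On all of $J_c(\Omega)$ we have, modulo $5$,
\[
L_0\equiv s-s^5,\qquad [\psi]\equiv3(L_0+L_1)-(q+1)s^5.
\]
\item If $L(D)\equiv0\pmod5$ and $s(D)=0$, then $D\in5J_c(\Omega)$.
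\end{enumerate}
\end{lemma}

The proof is a direct calculation, given in the appendix.

\subsection{Division by 5}
For the rest of this section, $J=J_c$ is one of the following Jacobians over a number field $F$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
F&\Q&\Q&K\\ \hline
c&27&4&4\eps^{-3k}\quad(k=1,3)\\ \hline
q\bmod5&2&-1&k\theta^2-1
\end{array}
\]
The last row holds under every embedding $\iota\colon F\to\Omega$. It follows from $27\equiv2^5\cdot11\pmod{25}$, from $4=(-1)^5(1-5)$, and from \eqref{E:eps}, which gives $[\eps]=3\theta^2$. In the last column $q\not\equiv0$ because $(k\theta^2)^3=4k^3\not\equiv1$. So Lemma \ref{L:local} gives maps $L^\iota$, $s^\iota$ and $[\psi]^\iota$ on $J(F)$.

The Frobenius automorphism $\phi$ of $\Omega$ negates $\sqrt{-3}$, so $s^{\phi\iota}=-(s^\iota)^5$. Since $\phi^2\iota=\iota$, we get
\begin{equation}\label{E:frobenius}
(s^\iota)^{25}=s^\iota\ \text{ for all }\iota,\qquad (s^{\iota_0})^5=-s^{\iota_0},
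\end{equation}
where $\iota_0$ is the unique embedding of $F$ into $\Q_5$.

\begin{lemma}\label{L:class}
The class number of $M=\Q(\theta,\omega,\zeta)$ is prime to $5$.
\end{lemma}

\begin{proof}
The Odlyzko--Poitou bound \cite{Poitou} states, unconditionally, that a totally imaginary field of degree $n$ and discriminant $d$ satisfies
\[
\tfrac1n\log|d|\ge\gamma_0+\log4\pi-6.87\,n^{-2/3}.
\]
Here $\gamma_0$ is Euler's constant and $\pi$ has its usual meaning. So the root discriminant exceeds $20$ when $n\ge600$.

The group $\Gal(M/E)$ has order $3$. It fixes no ideal class of order $5$, because $E$ has class number $1$. As $3\nmid\#\F_5^*$, if $5$ divides the class number of $M$ then so does $25$. The Hilbert class field of $M$ then has degree at least $24\cdot25=600$. But it has the same root discriminant as $M$. The fields $K(\omega)$ and $\Q(\zeta)$ have coprime discriminants $-2^43^7$ and $5^3$, so this root discriminant is $2^{2/3}3^{7/6}5^{3/4}<19.2$, a contradiction.
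\end{proof}

\begin{lemma}\label{L:psi}
Let $D\in J(F)$. If $F=\Q$, then $[\psi](D)=0$. If $F=K$ and $[\psi]^{\iota_0}(D)=0$, then $[\psi]^\iota(D)=0$ for all $\iota$.
\end{lemma}

\begin{proof}
Evaluate $\psi$ on an $F$-rational divisor that represents $D$ and avoids the zero and pole of $\psi$. This gives $b\in F(\omega)^*$, which is inverted by conjugation over $F$.

All valuations of $b$ are divisible by $5$. At primes not dividing $30$ this follows from $(S+1)(S-1)=-cX^5$. Above $5$ it follows from Lemma \ref{L:local}(3). Above $2$ and $3$ it holds because these primes are fixed by conjugation. By Lemma \ref{L:class}, the class number of $F(\omega)$ is prime to $5$, so $b$ is a unit times a fifth power. If $F=\Q$, every such unit is a fifth power.

The units of $K(\omega)$ modulo fifth powers form a space of dimension $2$, in which $\eps$ is nontrivial and fixed by conjugation. The unit $b'=(\omega\theta-1)/(\omega^2\theta-1)$ is inverted by conjugation, and $[b']=3\theta^2(\omega^2-\omega)\ne0$ under every embedding. So $b$ is a power of $b'$ modulo fifth powers, and $[\psi]^{\iota_0}(D)=0$ forces $b$ to be a fifth power.
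\end{proof}

\begin{lemma}\label{L:divide}
If $D\in J(F)$ and $L^\iota(D)\equiv0\pmod5$ for all $\iota$, then $D\in5J(F)$.
\end{lemma}

\begin{proof}
Lemma \ref{L:local}(3) gives $s^\iota(D)\in\F_5$, so $s^{\iota_0}(D)=0$ by \eqref{E:frobenius}. If $F=K$, we deduce in turn that $[\psi]^{\iota_0}(D)=0$, that $[\psi]^\iota(D)=0$ for all $\iota$, and, since $q+1\equiv k\theta^2\not\equiv0$, that $s^\iota(D)=0$ for all $\iota$. For either field, Lemma \ref{L:local}(4) now shows that the Kummer class of $D$ in $H^1(F,J[5])$ is trivial on every inertia group above $5$.

Suppose that this class is represented by a cocycle with values in $J[\lambda^{j+1}]$, as it is for $j=3$. By Lemma \ref{L:filtration}, the cocycle has an image $h\in H^1(F,\chi\nu^{-j})$. We show that $h=0$. The cocycle can then be changed by a coboundary to take values in $J[\lambda^j]$, and the lemma follows by descending induction.

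As $5\nmid[M:F]$, restriction identifies $h$ with a Galois equivariant homomorphism $\Gal(\overline{M}/M)\to\F_5$. We examine its ramification.
\begin{itemize}
\item It is unramified at the primes of good reduction not above $5$. These include all primes not dividing $30$. If $F=K$ they also include the prime above $2$, as the substitution $Y=2Y'+1$ shows.
\item On an inertia group above $5$, the cocycle is the coboundary of some $e\in J[5]$, and $e$ is invariant modulo $J[\lambda^{j+1}]$. The composition factors $\chi\nu^{-i}$ of $J[5]/J[\lambda^{j+1}]$ have $1\le i\le3$, so they are all ramified. Hence $e\in J[\lambda^{j+1}]$, and $h$ is unramified above $5$.
\item Above $2$ and $3$ any ramification is tame. By equivariance it can occur only if $\chi\nu^{-j}=\nu$ on the decomposition group. This fails above $3$, where $\chi$ is ramified. Above $2$ it forces $j=1$.
\end{itemize}
So Lemma \ref{L:class} gives $h=0$, except possibly when $F=\Q$ and $j=1$.

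In that case $\chi\nu^{-1}=\nu$ over $\Q(\sqrt{-15})$. So $h$ is the Kummer class of an element of this field which, modulo fifth powers, is inverted by conjugation. Its valuations away from $2$ are divisible by $5$, and the class number is $2$. Modulo fifth powers it is therefore
\[
\Bigl(\frac{1+\sqrt{-15}}{1-\sqrt{-15}}\Bigr)^i\equiv1+2i\sqrt{-15}\pmod5
\]
for some $i$. Since $h$ is unramified above $5$, this is a fifth power in $\Omega(\zeta)$, and so it is congruent modulo $5$ to an element of $\OO$. Thus $5\mid i$ and $h=0$.
\end{proof}

\begin{lemma}\label{L:key}
Let $D\in J(F)$ and $n\ge0$, and suppose that $L^\iota(D)\in5^n\OO^2$ for all $\iota$. Fix $\iota$, and put $(\ell_0,\ell_1)=5^{-n}L^\iota(D)\bmod5$. Then $\ell_0^5=-\ell_0$. If $F=\Q$, then also $(q+2)\ell_0+\ell_1=0$.
\end{lemma}

\begin{proof}
Applying Lemma \ref{L:divide} $n$ times reduces us to $n=0$. Then $\ell_0=s-s^5$ with $s^{25}=s$, which gives the first claim. If $F=\Q$, then $s^5=-s=-3\ell_0$, and so $0=[\psi](D)=3((q+2)\ell_0+\ell_1)$.
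\end{proof}

\subsection{The remaining residue classes}

\begin{proof}[Proof of Proposition \ref{P:chabauty}]
(1) Let $Q\in C_{27}(\Q)$ have parameter $\sigma$, so that $\sigma^5\equiv-\sigma\pmod5$. We apply Lemma \ref{L:key} to $D=Q-\infty$, with $q\equiv2$. For $n=0$ it gives $0=4\ell_0+\ell_1\equiv2\sigma^3$, so $5\mid\sigma$. Hence $L(D)\equiv(\sigma,0)\pmod{5\sigma}$. If $\sigma\neq0$, then $n=\ord_5\sigma$ gives $\ell_0\ne0=\ell_1$, contrary to the lemma. So $Q=\infty$.

(2) Here $c=4$, $q=-1$ and $Z=-X$. Put $t=v/u$, and suppose that $t\ne0$. Use the coordinate $T$ on $C_4$ for which
\[
Y=\frac{1-T}{1+T},\qquad X^5=\frac{1+T^3}{(1+T)^3}.
\]
The three conjugates of $P$ have $T=t\theta_i\in5\OO$, and the rational point $Q=(1,1)$ has $T=0$. At the conjugates of $P$ we have $X\equiv1\pmod5$. So $X^5\equiv1\pmod{25}$, and hence $25\mid t$. All four points thus lie in the disc on which $X=(1+T^3)^{1/5}(1+T)^{-3/5}$ is given by the binomial series.

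Let $D=\Tr_{K/\Q}(P-Q)\in J(\Q)$. From $5\,dZ/Z=-2S\,dS/R$ we obtain
\[
L(D)=-\frac{\sqrt{-3}}{10}\,(A_1+A_2,\;A_1),\qquad
A_j=\sum_i\int_0^{t\theta_i}(1+T)^{1-3j/5}(1+T^3)^{j/5-1}\,dT.
\]
Only the powers $t^e$ with $3\mid e$ survive the sum over $i$. The term with $e=3$ is $2t^3\binom{1-3j/5}{2}=(-1)^j\,6t^3/25$. A term with $e\ge6$ has valuation at least $e\ord_5t-(e-1)-\ord_5(e!)$. This exceeds $3\ord_5t-2$ by at least $e-3-e/4>0$. So for $n=3\ord_5t-3$ we get $\ell_0=0\ne\ell_1$, contrary to Lemma \ref{L:key}.

(3) The three values of $u'+v'\theta$ are $\eps$, $\pi\eps^3$ and $\pi$. The corresponding values of $(u'^3+2v'^3)/(u'+v'\theta)^3$ are $\eps^{-3}$, $\eps^{-8}$ and $\eps$. So by \eqref{E:identity}, the pair $(u',v')$ defines a $K$-point $Q$ on the same curve as $P$.

Suppose that $5\mid\Delta\ne0$, and fix an embedding $\iota$. The integers $u'^3\pm2v'^3$ are prime to $5$. So each of $S,R,Z,\sigma$ takes unit values at $P$ and $Q$, and the two values are congruent modulo $5$. Put $\delta=\sigma(P)-\sigma(Q)$ and $d=u'-v'\theta$. By Lemma \ref{L:local}(1),
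\[
L(P-Q)\equiv\delta\,(1,\sigma^2)\pmod{5\delta}.
\]
Write $\approx$ for equality up to a factor in $1+5\OO$. Subtracting the equations $S^2=1-(1+5q)(1-\sigma^{-2})^5$ at $P$ and $Q$ gives
\[
5\delta\approx-\frac{\sigma^3S}{Z^4}\bigl(S(P)-S(Q)\bigr)
=\frac{\sigma^3S}{Z^4}\cdot\frac{2\sqrt{-3}\,\theta\Delta}{(u+v\theta)(u'+v'\theta)}.
\]
Thus $n=\ord_5\delta=\ord_5\Delta-1$ is independent of $\iota$.

We compute $\ell_0$ in the group $\F_{25}^*/\F_5^*$, which has order $6$. In it $\sigma=S^{-5}=S$ and $Z^4=R^{20}=a^{-60}=1$. Also $u'+v'\theta=a$ and $S^2=d^2/a^2$. Hence $\ell_0\in\F_5^*\cdot\sqrt{-3}\,\theta/d^2$. By Lemma \ref{L:key}, $\theta/d^2$ therefore reduces into $\F_5$ for every $\iota$.

Take $\iota\ne\iota_0$. Then $\theta$ reduces to an element outside $\F_5$ with $\theta^2=1+2\theta$. The three values of $d^2$ reduce to $2+4\theta$, $1+2\theta$ and $2$. None of these lies in $\F_5\,\theta$, a contradiction.
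\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The listed triples are primitive solutions, and we have dealt with $z=0$. If $z\ne0$ and $y$ is odd, then Lemma \ref{L:odd} and Propositions \ref{P:C1} and \ref{P:chabauty}(1) give $(0,1,\pm1)$.

If $y$ is even, then $k\in\{0,1,3\}$ by Proposition \ref{P:24}. For $k=0$, Propositions \ref{P:03} and \ref{P:chabauty}(2) give $v=0$, and so the solution is $(\pm1,0,\pm1)$. For $k=1$ or $3$, Lemma \ref{L:mod5} and Proposition \ref{P:03} show that Proposition \ref{P:chabauty}(3) applies. So $\pm(u,v)$ is $(-1,1)$, $(-5,4)$ or $(1,1)$. The last two pairs give $z^5=\pm3$, which is impossible. By \eqref{E:uv}, the first gives $(\pm3,-2,\pm1)$.
\end{proof}

%****************************************************************************
\section*{Appendix: Computing the logarithm modulo 5}
%****************************************************************************

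Here we prove Lemma \ref{L:local}. The curve is $S^2=1-(1+5q)Z^5$ with $q\in\OO^*$.

\begin{proof}[Proof of (1)]
Define $g,h\in\OO[\sigma]$ by $g=\sigma^{10}+(1+5q)(1-\sigma^2)^5=1+5h$, so that
\[
h\equiv-\sigma^2+2\sigma^4-2\sigma^6+\sigma^8+q(1-\sigma^{10})\pmod5.
\]
The binomial series for $\sqrt g$ converges on the open disc $\ord_5\sigma>-1/10$. The formulas
\[
Z=1-\sigma^{-2},\qquad S=\sigma^{-5}\sqrt g
\]
map this disc to the curve and send $0$ to $\infty$.

No $\Omega$-point has $Z\equiv1\pmod5$, since $S^2$ would then have valuation $1$. If $\ord_5Z$ is negative, it is even. So at every $\Omega$-point $1/(1-Z)$ is a square in $\OO$, and the point comes from a unique $\sigma\in\OO$.

The two differentials pull back to $d\sigma/\sqrt g$ and $\sigma^2d\sigma/\sqrt g$. Expand $1/\sqrt g=1-5h/2+\cdots$ in powers of $5h$. Integrating the $j$th term introduces denominators at most $10j+3$. This is less than $5^j$ for $j\ge2$, so those terms vanish modulo $5$. For $j=1$ only the coefficient of $\sigma^5$ in the integral survives. We obtain $L_0\equiv\sigma-\sigma^5$ and $L_1\equiv\sigma^3/3+\sigma^5/2\equiv2\sigma^3+3\sigma^5$.
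\end{proof}

\begin{proof}[Proof of (2)]
The equation defines a projective model over $\OO$, smooth at infinity. Its special fiber $S^2=(1-Z)^5$ is an integral rational curve with parameter $\sigma$. The only singularity of the fiber is a cusp at $\sigma=\infty$, with completed local ring $\Fbar_5[[\sigma^{-2},\sigma^{-5}]]$. Since $q$ is a unit, the model is regular at the cusp.

So every divisor class extends to the model, where it is a difference of very ample classes. By Bertini's theorem and Hensel's lemma, each of these is represented by a sum of sections avoiding any given finite subset of the special fiber. Thus $J_c(\Omega)$ is generated by the classes $Q-\infty$, and even by those with $\sigma(Q)^2\not\equiv1\pmod5$.

Suppose that $\sum n_iQ_i$ is the divisor of a function, with $Q_i\in C_c(\Omega)$. Scale the function by a power of $5$ so that its divisor on the model is horizontal. It is then a unit at the cusp, and its reduction is a constant multiple of
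\[
\prod_i(\sigma-\sigma(Q_i))^{n_i}=1-\Bigl(\sum_in_i\sigma(Q_i)\Bigr)\sigma^{-1}+\cdots.
\]
Functions regular at the cusp have no $\sigma^{-1}$ term. So $\sum n_i\sigma(Q_i)\equiv0\pmod5$, and $s$ is well defined.
\end{proof}

\begin{proof}[Proof of (3)]
All terms are additive, so it suffices to treat $Q-\infty$ with $\sigma^2\not\equiv1\pmod5$. The first congruence is part of (1). We have $\psi(\infty)=1$, and $\psi(Q)=(\sqrt g+\sigma^5)/(\sqrt g-\sigma^5)$ is a unit. Modulo $25$ we have $\sqrt g+\sigma^5\equiv(1+\sigma)^5+5N$, where
\[
N=h/2-(\sigma+2\sigma^2+2\sigma^3+\sigma^4)\equiv(1+\sigma^5)\bigl(-\sigma-2\sigma^3+3q(1-\sigma^5)\bigr)\pmod5.
\]
Hence $[\sqrt g+\sigma^5]\equiv-\sigma-2\sigma^3+3q(1-\sigma^5)$. Subtracting the same expression at $-\sigma$ gives $[\psi]\equiv3\sigma+\sigma^3-q\sigma^5$. By (1), this is $3(L_0+L_1)-(q+1)\sigma^5$.
\end{proof}

\begin{proof}[Proof of (4)]
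As a function of the parameters $\sigma_1,\sigma_2$ of $Q_1,Q_2$, the vector $L(Q_1+Q_2-2\infty)$ has Jacobian determinant $\sigma_2^2-\sigma_1^2$ modulo $5$. By Hensel's lemma, the image of $L$ contains the preimage in $\OO^2$ of a dense open subset of $\Fbar_5^2$. This image is a subgroup of $\OO^2$, so it is all of $\OO^2$. Hence $L(D)\equiv0\pmod5$ implies that $D$ is a multiple of $5$ plus a torsion point.

By Lemma \ref{L:filtration}, $J_c(\Omega)[5]$ is generated by $P_0-\infty$. Since $s(P_0-\infty)=-1$, this point is not divisible by $5$, so it generates the whole $5$-primary torsion subgroup. Thus $D\in i(P_0-\infty)+5J_c(\Omega)$ for some integer $i$, and $s(D)=0$ forces $5\mid i$.
\end{proof}

\begin{thebibliography}{KRZB16}

\bibitem[Bro12]{Brown}
D.~Brown, \emph{Primitive integral solutions to $x^2+y^3=z^{10}$}, Int. Math. Res. Not. (2012), no.~2, 423--436; arXiv:0911.2932.

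\bibitem[CGZ23]{CGZ}
F.~Calegari, S.~Garoufalidis, and D.~Zagier, \emph{Bloch groups, algebraic $K$-theory, units, and Nahm's conjecture}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 383--426.

\bibitem[CS09]{ChenSiksek}
I.~Chen and S.~Siksek, \emph{Perfect powers expressible as sums of two cubes}, J. Algebra \textbf{322} (2009), 638--656.

\bibitem[Fad61]{Faddeev}
D.~K. Faddeev, \emph{Invariants of divisor classes for the curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field}, Trudy Mat. Inst. Steklov. \textbf{64} (1961), 284--293.

\bibitem[KRZB16]{KRZB}
E.~Katz, J.~Rabinoff, and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. \textbf{165} (2016), 3189--3240; arXiv:1504.00694.

\bibitem[McC94]{McCallum}
W.~G. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. \textbf{299} (1994), 565--596.

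\bibitem[Poi77]{Poitou}
G.~Poitou, \emph{Sur les petits discriminants}, S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), Exp. No.~6.

\bibitem[PSS07]{pss}
B.~Poonen, E.~F. Schaefer, and M.~Stoll, \emph{Twists of $X(7)$ and primitive solutions to $x^2+y^3=z^7$}, Duke Math. J. \textbf{137} (2007), 103--158.

\bibitem[PS14]{PoonenStoll}
B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one rational point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166.

\bibitem[Sch95]{Schaefer}
E.~F. Schaefer, \emph{$2$-descent on the Jacobians of hyperelliptic curves}, J. Number Theory \textbf{51} (1995), 219--232.

\bibitem[Sik13]{Siksek}
S.~Siksek, \emph{Explicit Chabauty over number fields}, Algebra Number Theory \textbf{7} (2013), 765--793; arXiv:1010.2603.

\bibitem[Sto01]{Stoll:descent}
M.~Stoll, \emph{Implementing $2$-descent for Jacobians of hyperelliptic curves}, Acta Arith. \textbf{98} (2001), 245--277.

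\bibitem[Sto17]{Stoll:selmer}
M.~Stoll, \emph{Chabauty without the Mordell--Weil group}, Algorithmic and experimental methods in algebra, geometry, and number theory, Springer, 2017, 623--663; arXiv:1506.04286.

\bibitem[Was97]{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, second ed., Graduate Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
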